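\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\va}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{\cdot}
\newcommand{\HH}{{\cal H}}
\newcommand{\HB}{\overline{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\p}{{\bf p}}

\begin{document}

\centerline{\bf Extremely projective modules over sequence algebras:}

\centerline{\bf a short proof of Helemskii's theorems}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Helemskii described the extremely projective objects among essential homogeneous modules over a sequence algebra. In the Banach case they are the modules with extremely projective coordinate subspaces. In the normed case one must also require that every element have only finitely many non-zero coordinates. We give a short direct proof of both theorems.

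Sufficiency follows in both cases from one estimate: almost optimal liftings of the coordinate operators, however chosen, add up to an almost optimal lifting. The necessity of the finiteness condition is read off from an explicit dense submodule of $c_0\oplus c_0$.

\bigskip
\centerline{\bf Introduction: The theorems; comments on their proofs}

\bigskip
A module is projective when morphisms defined on it can be lifted through quotient maps. For normed modules one can ask, in addition, that the lifting almost preserve the norm. In Banach space theory this property goes back to Grothendieck~\cite{gro}. For modules over sequence algebras it was studied by Helemskii~\cite{he}, whose two main theorems we are going to reprove. We start with the terminology of that paper.

All spaces are complex, and completeness is never assumed tacitly. Normed algebras and left normed modules satisfy $\|ab\|\le\|a\|\|b\|$ and $\|a\cd x\|\le\|a\|\|x\|$. A module $X$ is {\it essential} if the products $a\cd x$ span a dense subspace of it. An operator $\tau:Y\to X$ is a {\it coisometry} if it is surjective and
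$$
\|x\|=\inf\{\|y\|:\tau(y)=x\}\quad\mbox{for all }x\in X.
$$
A {\it lifting} of a morphism $\va:P\to X$ with respect to a morphism $\tau:Y\to X$ is a morphism $\psi:P\to Y$ with $\tau\psi=\va$.

\medskip
{\bf Definition I.} Let $\K$ be a class of normed modules over a normed algebra $A$. A normed $A$-module $P$ is {\it extremely projective with respect to $\K$} if the following holds. Whenever $\tau:Y\to X$ is a coisometric morphism with $X,Y\in\K$, and $\e>0$, each bounded morphism $\va:P\to X$ has a lifting of norm less than $\|\va\|+\e$. If we only demand a bounded lifting, $P$ is {\it topologically projective with respect to $\K$}.

\medskip
For $A=\C$ we can take as $\K$ the class {\bf Nor} of normed spaces or the class {\bf Ban} of Banach spaces. We then speak of projectivity {\it in} {\bf Nor} or {\it in} {\bf Ban}. Let $l_1^0(\Lambda)$ be the subspace of finitely supported functions in $l_1(\Lambda)$; both spaces are zero for $\Lambda=\emptyset$. A space $E$ is a {\it near-retract} of $F$ if some contractive operator $F\to E$ has, for each $c>1$, a right inverse operator of norm less than $c$. The following statement from~\cite{he} is proved, for completeness, in Section 2.

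\medskip
{\bf Proposition.} {\it The spaces that are extremely projective in {\bf Nor} are exactly the near-retracts of the spaces $l_1^0(\Lambda)$.}

\medskip
Its complete counterpart is classical (\cite{gro}; see also \cite[27.4.2]{sem} and \cite[Remark 3.3]{free}).

\medskip
{\bf The Grothendieck Theorem.} {\it Up to isometric isomorphism, the Banach spaces that are extremely projective in {\bf Ban} are exactly the spaces $l_1(\Lambda)$.}

\medskip
Two related lifting properties of non-complete spaces were later characterized by Helemskii~\cite{free} (liftings of the same norm) and by Gr{\o}nb{\ae}k~\cite{gb} (bounded liftings). We shall not need these results.

\bigskip
We pass to modules. Write $\p^n$ for the $n$-th unit sequence and $c_{00}$ for the linear span of all $\p^n$.

\medskip
{\bf Definition II.} A {\it sequence algebra} is a normed algebra of complex sequences, with termwise operations, in which $c_{00}$ is a dense subalgebra and each $\p^n$ has norm 1.

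\medskip
From now on $A$ is such an algebra. The {\it coordinates} of an element $x$ of an $A$-module $X$ are the vectors $x_n:=\p^n\cd x$, and the {\it coordinate subspaces} of $X$ are $X_n:=\p^n\cd X$. (For numerical sequences $a,\xi,\eta$ a subscript denotes, as usual, a term.) Elements with finitely many non-zero coordinates are called {\it finite}. They form a submodule $X_{00}$, and $X$ has {\it finite type} if $X_{00}=X$.

\medskip
{\bf Definition III.} A normed $A$-module is {\it homogeneous} if $\|x\|\le\|y\|$ whenever $\|x_n\|\le\|y_n\|$ for all $n$.

\medskip
Let $\HH$ be the class of essential homogeneous $A$-modules, and $\HB$ the class of its complete members. Here are the results of~\cite{he} that we prove.

\medskip
{\bf Theorem I.} {\it For $P\in\HH$, extreme projectivity with respect to $\HH$ is equivalent to the conjunction of two conditions:

(i) each $P_n$ is extremely projective in {\bf Nor}, that is, it is a near-retract of some $l_1^0(\Lambda_n)$;

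(ii) $P$ has finite type.

Condition (ii) already follows from topological projectivity with respect to $\HH$.}

\medskip
{\bf Theorem II.} {\it For $P\in\HB$, extreme projectivity with respect to $\HB$ is equivalent to the condition that each $P_n$ be extremely projective in {\bf Ban}, that is, isometrically isomorphic to some $l_1(\Lambda_n)$.}

\medskip
The only earlier proof known to us is that of~\cite{he}. It obtains sufficiency in three stages. The case $P_n=l_1^0(\Lambda_n)$ is treated by means of two convexity lemmas. A general $P$ of finite type is then realized as a near-retract of such a module, which requires a method of constructing homogeneous norms \cite[Props. 1.8--1.11]{he}. Finally, the Banach case is reached through the Grothendieck Theorem and the homogeneity of completions.

We replace all three stages by Theorem 3.1 below, which assumes nothing about the structure of the spaces $P_n$. To estimate a lifting at a vector $x$, we pass to another vector $u$, whose coordinates are no longer than those of $x$ but point in directions where the coordinate operators of $\va$ almost attain their norms. This choice is familiar from the computation of duals of $l_p$-sums of normed spaces. The last step of the estimate, a coordinatewise comparison with a preimage under $\tau$, is taken from the proof of \cite[Thm. 3.1]{he}.

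To obtain (ii), the proof in~\cite{he} attaches to every non-finite element of $P$ a more slowly converging series in the completion of $P$. It then takes the direct sum of $P_{00}$ and all the resulting cyclic modules, builds a homogeneous norm on this sum, and maps it coisometrically onto $P$. We keep Helemskii's idea of forcing a lifting to stretch coordinates by unbounded factors. But we lift a morphism $P\to c_0$ instead of the identity of $P$. It is then enough to use a module of pairs of null sequences, defined by one formula and carrying the ordinary uniform norm (Proposition 3.2).

The Proposition and the Grothendieck Theorem serve only to justify the words `that is' in Theorems I and II. The rest of the argument uses nothing beyond the Hahn--Banach Theorem.

\bigskip
\centerline{\bf 1. Preliminary remarks on coordinates}

\bigskip
The routine facts of this section also appear in~\cite{he}. For $a\in A$, an element $x$ of a normed module and a morphism $\va$, the definitions give
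$$
|a_n|=\|a\p^n\|\le\|a\|,\qquad \|x_n\|\le\|x\|,
$$
$$
(a\cd x)_n=a\cd x_n=a_nx_n,\qquad \va(x)_n=\va(x_n).
$$
In particular, a morphism $\va:P\to X$ restricts to operators $\va_n:P_n\to X_n$. If $\tau:Y\to X$ is a coisometric morphism, then {\it each $\tau_n$ is a coisometry}: together with a preimage $y$ of $x\in X_n$, the vector $y_n$ is also a preimage, and $\|y_n\|\le\|y\|$. Further, $X_n$ is the range of a bounded projection, so it is complete whenever $X$ is.

Now let $X\in\HH$. By homogeneity, an element with zero coordinates is zero, so every finite element is the sum of its coordinates. Each product $a\cd x$ is a limit of finite elements $b\cd x$ with $b\in c_{00}$; hence {\it $X_{00}$ is dense in $X$}. For $z\in X_{00}$ and large $n$ we have $\|x_n\|=\|(x-z)_n\|\le\|x-z\|$, and therefore
$$
\lim_{n\to\infty}\|x_n\|=0\quad\mbox{for all }x\in X.\eqno(1)
$$

{\bf Proposition 1.1.} {\it If $P$ is extremely projective with respect to $\HH$ (respectively, $\HB$), then each $P_n$ is extremely projective in {\bf Nor} (respectively, in {\bf Ban}).}

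\smallskip
PROOF. Fix $n$. The rule $a\cd v:=a_nv$ turns any normed space into a normed $A$-module, and any operator into a morphism. In such a module $v_n=v$ and the other coordinates of $v$ vanish. So the module belongs to $\HH$, and to $\HB$ if it is complete.

Take a coisometry $\tau:F\to E$ of normed (respectively, Banach) spaces, a bounded operator $\va:P_n\to E$ and $\e>0$. The map $x\mapsto\va(x_n)$ is a morphism $P\to E$ of norm $\|\va\|$. Lift it with norm less than $\|\va\|+\e$, and restrict the lifting to $P_n$. $\Box$

\bigskip
\centerline{\bf 2. On the case of normed spaces}

\bigskip
Here we prove the Proposition from the Introduction by the standard argument (cf. \cite[Section 2]{he}). Let $\delta_\nu$, $\nu\in\Lambda$, be the unit vector basis of $l_1^0(\Lambda)$.

\smallskip
PROOF. Let $S$ be the unit sphere of a normed space $E$. The operator $l_1^0(S)\to E$, $\delta_s\mapsto s$, is a coisometry. If $E$ is extremely projective in {\bf Nor}, the liftings of the identity of $E$ show that $E$ is a near-retract of $l_1^0(S)$.

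Conversely, let a contractive operator $\sigma:l_1^0(\Lambda)\to E$ exhibit $E$ as a near-retract. Take a coisometry $\tau:G\to F$, a bounded operator $\va:E\to F$ and $c>1$. Choose $g_\nu\in G$ with $\tau(g_\nu)=\va\sigma(\delta_\nu)$ and $\|g_\nu\|\le c\|\va\|$. The operator $\chi:\delta_\nu\mapsto g_\nu$ satisfies $\tau\chi=\va\sigma$ and $\|\chi\|\le c\|\va\|$. If $\rho$ is a right inverse of $\sigma$ with $\|\rho\|<c$, then $\chi\rho$ is a lifting of $\va$ of norm at most $c^2\|\va\|$. It remains to take $c$ close to 1. $\Box$

\bigskip
\centerline{\bf 3. The proof of the two theorems}

\bigskip
Sufficiency in both theorems rests on the following estimate.

\medskip
{\bf Theorem 3.1.} {\it Let $P,X,Y\in\HH$, let $\tau:Y\to X$ be a coisometric morphism, $\va:P\to X$ a bounded morphism, and $c>1$. Put $M:=\{n:\va_n\ne0\}$. Suppose that operators $\psi_n:P_n\to Y_n$, $n\in M$, satisfy $\tau_n\psi_n=\va_n$ and $\|\psi_n\|<c\|\va_n\|$. Then
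$$
\psi:P_{00}\to Y,\qquad \psi(x):=\sum_{n\in M}\psi_n(x_n),
$$
is a lifting of the restriction of $\va$ to $P_{00}$, and $\|\psi\|\le c\|\va\|$.}

\smallskip
PROOF. An element $a\in A$ acts on both $P_n$ and $Y_n$ as the scalar $a_n$, so $\psi$ is a morphism. Also $\tau\psi(x)=\sum_n\va(x_n)=\va(x)$ for $x\in P_{00}$.

Since the inequality $\|\psi_n\|<c\|\va_n\|$ is strict, for each $n\in M$ there is a unit vector $e^n\in P_n$ with $\|\psi_n\|\le c\|\va(e^n)\|$. Given $x\in P_{00}$, consider the finite sum
$$
u:=\sum_{n\in M}\|x_n\|e^n.
$$
Homogeneity of $P$ gives $\|u\|\le\|x\|$. Let $y\in Y$ be any preimage of $\va(u)$. For $n\in M$ we have
$$
\|\psi(x)_n\|\le\|\psi_n\|\|x_n\|\le c\|\va(u_n)\|=c\|\tau(y_n)\|\le\|cy_n\|,
$$
and for the other $n$ we have $\psi(x)_n=0$. Homogeneity of $Y$ now gives $\|\psi(x)\|\le c\|y\|$. Taking the infimum over $y$, we obtain
$$
\|\psi(x)\|\le c\|\va(u)\|\le c\|\va\|\|x\|.\quad\Box
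$$

\bigskip
{\bf Theorem I: the conditions are sufficient}

\medskip
Let $P\in\HH$ satisfy (i) and (ii), and let $\tau,\va,\e$ be as in Definition I, with $\K=\HH$. Choose $c>1$ with $c\|\va\|<\|\va\|+\e$. Each $\tau_n$ is a coisometry, so by (i) each non-zero $\va_n$ has a lifting $\psi_n$ with respect to $\tau_n$ such that $\|\psi_n\|<c\|\va_n\|$. By (ii) we have $P_{00}=P$. Thus Theorem 3.1 provides a lifting of $\va$ of norm less than $\|\va\|+\e$.

\bigskip
{\bf Theorem I: the conditions are necessary}

\medskip
Condition (i) is given by Proposition 1.1. To obtain (ii), regard $c_0$ and $c_0\oplus c_0$ as $A$-modules with termwise multiplication and with the norms
$$
\|\xi\|:=\sup_n|\xi_n|,\qquad \|(\xi,\eta)\|:=\max\{\|\xi\|,\|\eta\|\}.
$$
They are normed modules, because $|a_n|\le\|a\|$. Given pairwise disjoint infinite sets $N_1,N_2,\ldots\subset\N$, let $Y$ consist of the pairs $(\xi,\eta)\in c_0\oplus c_0$ such that, for every $k$,
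$$
\eta_n=k\xi_n\quad\mbox{for all but finitely many }n\in N_k.\eqno(2)
$$
This is a submodule, and it contains $c_{00}\oplus c_{00}$. Both in $Y$ and in $c_0$, an element is the limit of the partial sums of its coordinates, and its norm is the supremum of their norms. Hence $Y,c_0\in\HH$.

\medskip
{\bf Proposition 3.2.} {\it The morphism $\tau:Y\to c_0$, $(\xi,\eta)\mapsto\xi$, is a coisometry.}

\smallskip
PROOF. Since $\tau$ is contractive, it suffices to find a preimage of norm 1 for each $\xi$ of norm 1. Put $\eta_n:=k\xi_n$ if $n\in N_k$ and $|\xi_n|\le k^{-2}$, and put $\eta_n:=0$ for all remaining $n$. Then $|\eta_n|^2\le|\xi_n|$ for all $n$, so $\eta\in c_0$ and $\|\eta\|\le1$. Since $\xi_n\to0$, condition (2) holds for each fixed $k$. Thus $(\xi,\eta)$ is the required preimage. $\Box$

\medskip
{\bf Proposition 3.3.} {\it If $P\in\HH$ contains a non-finite element $x$, then $P$ is not topologically projective with respect to $\HH$.}

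\smallskip
PROOF. Choose the sets $N_k$ inside the infinite set $\{n:x_n\ne0\}$, and take the corresponding $\tau:Y\to c_0$. The Hahn--Banach Theorem gives functionals $f_n$ on $P_n$ with $\|f_n\|\le1$ and $f_n(x_n)=\|x_n\|$. By (1), the formula
$$
\va(z):=(f_1(z_1),f_2(z_2),\dots)
$$
defines a map $\va:P\to c_0$, and this map is a contractive morphism.

Let $\psi$ be a lifting of $\va$, and write $\psi(x)=(\xi,\eta)$. Then $\xi=\va(x)$, that is, $\xi_n=\|x_n\|$. For every $k$ the set $N_k$ is infinite, so by (2) it contains an $n$ with $\eta_n=k\|x_n\|$. For this $n$ we have $x_n\ne0$ and
$$
\|\psi(x_n)\|=\|\p^n\cd(\xi,\eta)\|\ge|\eta_n|=k\|x_n\|.
$$
As $k$ is arbitrary, $\psi$ is unbounded. $\Box$

\medskip
So topological projectivity, and a fortiori extreme projectivity, implies (ii). Theorem I is proved.

\bigskip
{\bf The proof of Theorem II}

\medskip
Necessity is again Proposition 1.1. For sufficiency, let $\tau,\va,\e$ be as in Definition I, with $\K=\HB$, and choose $c>1$ with $c\|\va\|<\|\va\|+\e$. This time each $\tau_n$ is a coisometry of Banach spaces, so each non-zero $\va_n$ has a lifting of norm less than $c\|\va_n\|$. Theorem 3.1 gives a morphism $\psi:P_{00}\to Y$ with $\|\psi\|\le c\|\va\|$ and $\tau\psi=\va$ on $P_{00}$. Since $P_{00}$ is dense in $P$ and $Y$ is complete, $\psi$ extends to $P$ with the same norm. By continuity, the extension is a morphism and a lifting of $\va$. $\Box$

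\medskip
{\small {\bf Remark.} Fix $\lambda\ge1$ and replace the bound $\|\va\|+\e$ in Definition I by $\lambda\|\va\|+\e$, for modules and spaces alike. Theorems I and II, with the references to $l_1^0$ and $l_1$ omitted, remain true for this property. The proof of Proposition 1.1 applies with the new bound, and in the proofs of sufficiency one takes $c>\lambda$ with $c\|\va\|<\lambda\|\va\|+\e$.}

\end{document}
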